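\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\cf}[1]{\langle #1\rangle}

\title{\bfseries How large can each row of a classical Dynkin frieze be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the largest entry that can occur in each row of a positive integral frieze of type $D_n$ or $B_n$, and also of type $A_n$ or $C_n$. Each maximum is the largest of at most four explicit continuants built from Christoffel words. This refines Sprung's bounds $F_nF_{n+1}-1$ and $F_{n+1}F_{n+2}-1$, each of which is attained in one row only.
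\end{abstract}

\section{Introduction}
Conway and Coxeter \cite{CC} classified friezes of type $A_n$ by triangulations of polygons, and Fontaine and Plamondon \cite{FP} extended the classification to types $B_n$, $C_n$ and $D_n$. The largest entry in each of these types is now known, in terms of the Fibonacci numbers ($F_0=0$, $F_1=1$). Cheah and de Saint Germain \cite{CSG} found it to be $F_{n+2}$ for $A_n$ and $F_{2n+1}$ for $C_n$. Zhang \cite{Zhang} constructed the entries $F_nF_{n+1}-1$ for $D_n$ and $F_{n+1}F_{n+2}-1$ for $B_n$, and Sprung \cite[Theorem 1.1]{Sprung} proved Zhang's conjecture that nothing larger occurs.

A frieze has one row for each node of the Dynkin diagram, and the rows behave very differently. Muller \cite{Muller} gave bounds that depend on the row. Fontaine and Plamondon \cite[Theorem 4.7]{FP} showed that in type $D_n$ the maximum at each node is attained by a unitary frieze, without computing it. In this paper we compute the maximum at every node of every classical diagram.

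\begin{definition}
Let $(c_{i,j})$ be the Cartan matrix of a Dynkin diagram $\Delta_n$. A $\Delta_n$-frieze is an array of positive integers $(x_{k,j})_{1\leq k\leq n,\,j\in\mathbb Z}$ with
\[
x_{k,j}x_{k,j+1}=1+\prod_{i<k}x_{i,j+1}^{|c_{i,k}|}\prod_{i>k}x_{i,j}^{|c_{i,k}|}.
\]
We write $u(\Delta_n,k)$ for the maximum of $x_{k,j}$ over all $j$ and all $\Delta_n$-friezes.
\end{definition}

As in \cite{FP,Sprung,Zhang}, $B_n$ is folded from $D_{n+1}$ and $C_n$ from $A_{2n-1}$. We number the nodes from the end of the long arm, so that the fork of $D_n$ consists of the nodes $n-1$ and $n$. This reverses the numbering of \cite{Sprung,Zhang}.

A \emph{word} is a finite sequence $W=(w_1,\dots,w_k)$ of integers $\geq2$. Its \emph{excess} is $\sum(w_i-2)$ and its reversal is $\rev W$. Inside a word, $x^j$ stands for $j$ copies of $x$. The \emph{continuant} $K(W)$ is the tridiagonal determinant with diagonal $W$ and with $-1$'s next to the diagonal. The \emph{Christoffel word} $\Ch(f,c)$ of length $f$ and excess $c$ has $j$th entry
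\[
2+\lceil jc/f\rceil-\lceil (j-1)c/f\rceil .
\]
For $f\geq2$, its \emph{split} is the factorization $\Ch(f,c)=UV$ in which the length of $U$ is the least $j\in\{1,\dots,f-1\}$ minimizing $\lceil jc/f\rceil-jc/f$. Let $\Ch^-$ denote $\Ch$ with its first entry lowered by $1$, and put
\[
\alpha(k,c)=K\bigl(\Ch^-(k,c+1)\bigr).
\]
Given $n$ and $k$, define $c$, $\delta$ and the \emph{trunk words} $T_d$ of length $d\geq1$ by
\[
\begin{array}{llll}
\text{type }D_n:& c=n-k,&\delta=2,&T_d=(3^{\lfloor d/2\rfloor},5,3^{\lfloor (d-1)/2\rfloor}),\\[2pt]
\text{type }C_n:& c=n+1-k,&\delta=0,&T_d=(3^d).
\end{array}
\]
Finally, with $UV$ the split of $\Ch(f,c)$, put
\[
\beta_f=K(\rev U,T_{k-f},V)\quad(2\leq f<k),\qquad \beta_k=\alpha(k,c+\delta),\qquad
f_0=\min\bigl(k,\max(2,\lfloor c/3\rfloor)\bigr).
\]

\begin{theorem}\label{thm:main}
Let $n\geq5$ and $2\leq k\leq n-2$. Then
\begin{equation}\label{eq:main}
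u(D_n,k)=\max\{\beta_f:\ \max(2,f_0-3)\leq f\leq f_0\}.
\end{equation}
For $n\geq 4$, the remaining rows have $u(D_n,1)=n+2$, $u(D_n,n-1)=u(D_n,n)=2F_n$ and $u(D_4,2)=14$. For $n\geq3$, we have $u(B_n,k)=u(D_{n+1},k)$ if $k<n$, and $u(B_n,n)=F_{n+2}$.
\end{theorem}

\begin{theorem}\label{thm:AC}
We have $u(A_n,k)=\alpha(k,n-k)$ for $1\leq k\leq n$. For $n\geq2$, we have $u(C_n,1)=n+1$ and $u(C_n,n)=F_{2n+1}$. For $2\leq k\leq n-1$, the number $u(C_n,k)$ is the right side of \eqref{eq:main} formed with the data of type $C_n$.
\end{theorem}

The value $u(C_n,n)$ is the maximum found in \cite{CSG}, and $B_2\cong C_2$. Here are the first values of $u(D_n,k)$. The bold ones are those of Zhang and Sprung.
\begin{center}
\begin{tabular}{c|rrrrrrrr|r}
\toprule
$n\backslash k$&1&2&3&4&5&6&7&8&fork\\
\midrule
4&6&\textbf{14}&&&&&&&6\\
5&7&19&\textbf{39}&&&&&&10\\
6&8&24&53&\textbf{103}&&&&&16\\
7&9&29&72&142&\textbf{272}&&&&26\\
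8&10&35&91&193&375&\textbf{713}&&&42\\
9&11&41&115&246&517&985&\textbf{1869}&&68\\
10&12&48&139&311&659&1358&2582&\textbf{4894}&110\\
\bottomrule
\end{tabular}
\end{center}
Corollary \ref{cor:top} gives closed forms near the fork, such as $u(D_n,n-3)=F_{2n-2}-2$, and recovers Sprung's theorem. Corollary \ref{cor:growth} exhibits a transition at $k=n/4$. Up to that row, $u(D_n,k)$ is at most five times $u(A_n,k)$. Beyond it, the ratio grows exponentially in $4k-n$.

Formula \eqref{eq:main} leaves up to four integers to compare, and we do not give a rule for which one wins. The range cannot be shortened in general: for $D_{48}$ and $k=12$, we have $f_0=12$ and
\[
(\beta_9,\beta_{10},\beta_{11},\beta_{12})=(283265236,\ 282686497,\ 276640991,\ 227101171).
\]
We do not treat the five exceptional types, where the question is a finite computation.

\medskip
\textbf{The proof strategy, and what we borrow.}
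An entry in row $k$ is the continuant of $k$ consecutive entries of row $1$. We first show that a triangulation maximizing it can be taken to look like the letter Y: a zigzag \emph{trunk} grows out of the puncture and divides into two \emph{branches}, whose tips are the ends of the arc. The corresponding word is $(\rev U,T_d,V)$, and the total excess of the branches $U$ and $V$ is $c$. Zhang's friezes \cite[Section 4]{Zhang}, in which the pattern $3,\dots,3,5,3,\dots,3$ already appears, are the case $c=2$.

It remains to choose the branches. Their entries turn out to take two consecutive values. Ramharter \cite{Ram83,Ram05} found the best arrangement of a single word on two letters by reversing factors. De Luca, Edson and Zamboni \cite{DEZ} described his solution by Christoffel words, and showed how reversals interact with Sturmian morphisms. The type $A_n$ formula is a short step from their results. For the other types, we extend their method to \emph{pairs} of words that may trade their tails, and show that the best pair is the split of one Christoffel word. Lastly, we move vertices between the trunk and the branches. The break-even point is at branch entries equal to $5$, which explains the number $c/3$.

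\section{The shape of an extremal triangulation}\label{sec:shape}
We use the following descriptions of friezes.
\begin{enumerate}[label=(\alph*)]
\item The $A_n$-friezes are the labelings of the diagonals of an $(n+3)$-gon obtained by labeling a triangulation and the boundary with $1$'s and applying the Ptolemy rule \cite{CC}. The $C_n$-friezes are those coming from centrally symmetric triangulations of the $(2n+2)$-gon \cite[proof of Theorem 4.2]{FP}.
\item The $D_n$-friezes come from triangulations of the punctured $n$-gon in which the $s\geq1$ spokes are labeled by a divisor $\nu$ of $s$ and the other arcs by $1$ \cite[Proposition 3.2]{FP}. These are the plafond triangulations of \cite{Sprung}. Labels of arcs between boundary vertices do not depend on $\nu$. If a plain radius has label $r$ for $\nu=1$, then in general it has label $\nu r$, and its notched version has label $(s/\nu)r$. See \cite[Lemmas 4.8 and 4.9]{FP} and \cite[Observation 2.2]{Sprung}.
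\item The $B_{n-1}$-friezes are the $D_n$-friezes whose two fork rows agree, that is, those with $s=\nu^2$ \cite[proof of Theorem 4.3]{FP}.
\end{enumerate}
The radii fill the fork rows of $D_n$, with plain and notched radii alternating. In all other cases, row $k$ consists of the arcs that cut off $k$ boundary vertices (on the side away from the puncture, if there is one).

\paragraph{Vectors.}
We use the standard Farey description of the labels, cf.\ \cite{MOT}. Put $N=n$ in type $D_n$. Put $N=n+1$ and $s=1$ in type $C_n$. Thus $c=N-k$. Unroll the boundary, so that the vertices are indexed by $\mathbb Z$ and the triangulation has period $N$. It is built from its \emph{core}, which is the wheel with $s$ spokes\footnote{For $s=1$, this is a spoke together with the loop around it.} or the diameter, by gluing triangles onto boundary edges periodically.

Give the core vertices the vectors $(1,j)$, $j\in\mathbb Z$, in type $D$, and $(1,0),(0,1),(-1,0),\dots$ in type $C$. Give each new vertex the sum of the vectors of its two neighbors. The resulting vectors satisfy $e_{j+N}=\tau e_j$, where $\tau(r,p)=(r,p+sr)$ in type $D$ and $\tau(r,p)=(-p,r)$ in type $C$. Determinants satisfy the Ptolemy rule, so the arc from $i$ to $j>i$ has label $\det(e_i,e_j)$. The puncture has the vector $(0,1)$, so for $\nu=1$ the plain radius at $j$ is labeled by the first coordinate $r_j$ of $e_j$. Type $A$ is described in the same way, starting from one triangle.

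The entries $q_j$ of row $1$ satisfy $e_{j-1}+e_{j+1}=q_je_j$, and so
\[
\det(e_i,e_j)=K(q_{i+1},\dots,q_{j-1}).
\]
Gluing a triangle inserts a $1$ into the sequence $(q_j)$ and raises both its neighbors by $1$. A vertex with $q_j=1$ is an \emph{ear}, and can be removed together with its triangle.

Consider an arc in row $k$, from $x$ to $y=x+k+1$, where $k\leq N-2$ in types $C$ and $D$. Call the $k$ vertices between $x$ and $y$ \emph{inner}. Call the vertices of a period other than these, $x$ and $y$ \emph{outer}. With $y'=y-N$, the label of the arc is
\begin{equation}\label{eq:label}
\det(e_x,\tau e_{y'})=\begin{cases}s\,r_xr_{y'}-\det(e_{y'},e_x)&\text{in type }D,\\ e_x\cdot e_{y'}&\text{in type }C.\end{cases}
\end{equation}

\begin{lemma}\label{lem:ears}
If the arc has the largest label possible in row $k$, then no inner or outer vertex is an ear.
\end{lemma}
\begin{proof}
Remove such an ear; the label does not change. Let $x_-$ and $x_+$ now be the predecessor and successor of $x$. Glue a triangle onto $x_-x$ if the ear was inner, and onto $xx_+$ if it was outer. The arc from the new vertex to $y$ is again in row $k$. Its label exceeds the old one by $\det(e_{x_-},e_y)>0$ or $\det(e_{x_+},e_y)>0$, respectively.
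\end{proof}

\begin{observation}\label{obs:strip}
Let $zw$ be a boundary edge, $z<w$. Glue onto it a nonempty strip of triangles with a single ear $x$, and let $U=(q_w,q_{w-1},\dots,q_{x+1})$ in the new triangulation. The words $U$ that arise are exactly those whose first entry exceeds the old $q_w$. The excess of $U$ exceeds that of the old $(q_w)$ by the number of boundary edges from $z$ to $x$.
\end{observation}
\begin{proof}
The first triangle raises $q_w$ by $1$. Each further triangle either appends a $2$ to $U$, or raises the last entry of $U$ by $1$ and adds an edge between $z$ and the ear.
\end{proof}

\begin{corollary}\label{cor:A}
The number $u(A_n,k)$ is the maximum of $K$ on words of length $k$ and excess $n-k$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:ears}, we need only consider a triangle $zwy$ with a strip glued onto $zw$. The old $q_w$ is $1$, and there are $n+1-k$ edges from $z$ to $x$.
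\end{proof}

A \emph{trunk} of length $t$ is a chain of $t$ triangles, the first glued to a core edge and each later one to its predecessor, together with a free side $vw$ of the last triangle. For $t=0$, it is a core edge $vw$. It is a \emph{zigzag} if, from the second triangle on, the side chosen is always the one joining the two newest vertices. For $t\geq1$ there are two zigzags, which are mirror images.

\begin{lemma}\label{lem:zigzag}
For a trunk of length $t$, the following hold, possibly after exchanging $v$ and $w$:
\[
r_v\leq F_{t+1},\quad r_w\leq F_{t+2}\quad\text{(type $D$)},\qquad
|e_v|^2\leq F_{2t-1},\quad e_v\cdot e_w\leq F_{2t},\quad |e_w|^2\leq F_{2t+1}\quad\text{(type $C$)}.
\]
Here $F_{-1}=1$. The two zigzags give equality throughout, one for each order of $v$ and $w$.
\end{lemma}
\begin{proof}
This is clear for $t=0$. Each step keeps one of $e_v,e_w$ and replaces the other by $e_v+e_w$, and a zigzag keeps the larger one. Now use induction.
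\end{proof}

\begin{definition}
Let $k,c\geq2$. A \emph{configuration} with $f$ free entries is one of the following.
\begin{itemize}
\item For $2\leq f<k$: a word $(\rev U,T,V)$, where $T$ is $T_{k-f}$ or its reversal, and the \emph{branches} $U,V$ are nonempty words of total length $f$ and total excess $c$. The entries of $U$ and $V$ are free.
\item For $f=k$: a word of length $k$ and excess $c+\delta$. All entries are free.
\end{itemize}
\end{definition}

Say that a word \emph{extends} $q$ if it equals $(q)$ or its first entry exceeds $q$.

\begin{proposition}\label{prop:shape}
In types $C$ and $D$, the maximum in row $1$ is $N+\delta$. For $2\leq k\leq N-2$, every entry in row $k$ is at most the continuant of some configuration. Conversely, the following configurations occur as $k$ consecutive entries of row $1$ in a frieze with $s=1$:
\begin{enumerate}[label=(\roman*)]
\item $(\rev U,T_{k-f},V)$ with $f<k$, if $U$ extends $2$ and $V$ extends $3$;
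\item $(\rev U,V)$ with $f=k$, if $U$ extends $2$ and $V$ extends $3+\delta$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take an arc with the largest label in row $k\geq1$. Suppose first that one of $y',\dots,x$ is a core vertex. Cut along its spoke or diameter, following Thomas \cite[Proposition A.2]{BM} and \cite{Sprung}. The arc becomes a diagonal of an $(n+2)$-gon. By Corollary \ref{cor:A}, its label is at most the continuant of a word of length $k$ and excess $n-1-k<c$. This suffices, since $K$ increases with each entry.

Otherwise, let $vw$ be the innermost edge of the triangulation with $v<y'$ and $x<w$. The triangle $vzw$ beneath it has $y'\leq z\leq x$. By Lemma \ref{lem:ears}, the triangulation consists of the core, a trunk of some length $t$ ending in $vw$, the triangle $vzw$, and strips on $vz$ and $zw$ ending in $y'$ and $x$. One strip is empty if $z\in\{y',x\}$.

Let $Q$ be the word read from $w$ to the next copy of $v$ before the strips are attached. It has length $t+s$. One period of the core has excess $\delta-2$, each glued triangle adds $1$, and omitting $q_z=1$ adds $1$. So $Q$ has excess $\delta+t$. By Observation \ref{obs:strip}, the strips add $x-y'=c-1$. Hence the inner word has excess
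\begin{equation}\label{eq:excess}
c+\delta+t-1.
\end{equation}
If $k=1$, then $t=0$ and $s=1$. Such triangulations exist, and give the label $N+\delta$. If $k\geq2$ and $t\leq1$, the label is at most the continuant of a configuration with $f=k$.

Let $t\geq2$. The vectors $e_x$ and $e_{y'}$ are combinations of $e_v$ and $e_w$ with positive coefficients. These coefficients, and hence $\det(e_{y'},e_x)$, depend only on the strips. Keep the strips, and replace the core and trunk by a core with $s=1$ and a zigzag of length $t+s-1$. This preserves $N$ and $k$. We have
\begin{equation}\label{eq:fib}
F_{j+s-1}\geq(3/2)^{s-1}F_j\geq\sqrt s\,F_j\qquad(j\geq2).
\end{equation}
By \eqref{eq:label} and Lemma \ref{lem:zigzag}, one of the two zigzags therefore gives a label at least as large as before.

It remains to find $Q$ for a zigzag with $s=1$, up to reversal. For $t=1$ it is $(2,3+\delta)$. Lengthening the zigzag turns $(2,R)$ into $(2,\rev R,3)$, so $Q=(2,T_{t-1},3)$ for $t\geq2$. By Observation \ref{obs:strip}, the strips replace the two end entries of $Q$ by arbitrary words extending them, and add $c-1$ to the excess. This gives exactly the configurations (ii) and (i), and proves both remaining assertions.
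\end{proof}

\section{Bounds on continuants of words of given length and excess}\label{sec:words}
Let $\phi=(1+\sqrt5)/2$ and $\lambda=(5+\sqrt{21})/2$. Put $\cf W=1/(w_1-1/(w_2-\cdots))$ and $\cf\emptyset=0$. For nonempty $W$ we have $1/w_1\leq\cf W<1/(w_1-1)$. So $\cf W$ is strictly decreasing in the lexicographic order of $W\infty$, the word $W$ followed by the symbol $\infty$. Since $\phi^{-2}$ and $\lambda^{-1}$ are fixed by $\xi\mapsto1/(3-\xi)$ and $\xi\mapsto1/(5-\xi)$, we get
\begin{equation}\label{eq:views}
\cf W<\phi^{-2}\ \text{ if all entries are}\geq3,\qquad \cf W<\lambda^{-1}\ \text{ if }W\infty>(5,5,5,\dots).
\end{equation}
For words $P,S$, write $\ell=\cf{\rev P}$ and $\rho=\cf S$. Expanding the determinants gives
\begin{align*}
K(P,S)&=K(P)K(S)(1-\ell\rho),\\
K(P,x,S)&=K(P)K(S)(x-\ell-\rho),\\
K(P,\rev M,S)-K(P,M,S)&=K(P)K(M)K(S)(\ell-\rho)\bigl(\cf M-\cf{\rev M}\bigr).
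\end{align*}
We obtain four rules, the last of which is Ramharter's \cite{Ram83}.
\begin{enumerate}[label=(K\arabic*)]
\item Raising or lowering the entry $x$ of $(P,x,S)$ by $1$ multiplies $K$ by $1\pm1/h$, where $h=x-\ell-\rho$.
\item Appending $x$ to $P$ multiplies $K$ by $x-\ell$.
\item Inserting a $3$ between $P$ and $S$ multiplies $K$ by $I(\ell,\rho)=(3-\ell-\rho)/(1-\ell\rho)>2$. On $[0,\phi^{-2}]^2$, the function $I$ is nonincreasing in each variable, so there $I\geq I(\phi^{-2},\phi^{-2})=\phi^2$.
\item Reversing $M$ in $(P,M,S)$ increases $K$ exactly when $\rev P\infty<S\infty$ and $M<\rev M$, or both inequalities are reversed. In particular, reversing a proper suffix whose first entry is smaller than its last increases $K$.
\end{enumerate}

\begin{lemma}\label{lem:two}
Fix some entries of a word, all of them $\geq3$, and let the others vary with fixed sum. At a maximum of $K$, any two varying entries differ by at most $1$.
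\end{lemma}
\begin{proof}
We have $K(P,x,x',S)=K(P)K(S)((x-\ell)(x'-\rho)-1)$. If $x\geq x'+2$, moving a unit from $x$ to $x'$ increases this. So adjacent varying entries differ by at most $1$.

Now suppose $w_i\geq w_j+2$ are varying entries. Then $w_i\geq4$, so its neighbors are $\geq3$. In the notation of (K1), $h_i>w_i-1\geq h_j+1$. The inverse $G$ of the tridiagonal matrix has diagonal entries $1/h_i$. Moving a unit from $w_i$ to $w_j$ thus multiplies $K$ by $(1-1/h_i)(1+1/h_j)+G_{ij}^2>1$.
\end{proof}

We next arrange the two values. Take ordered symbols $\bot<a<b<\infty$. A \emph{cut} $P|S$ of a string of $a$'s and $b$'s, where $P$ or $S$ may be empty, has \emph{left view} $\rev P\bot$ and \emph{right view} $S\infty$. We allow two \emph{moves} on a nonempty string, or on an unordered pair of nonempty strings.
\begin{itemize}
\item A \emph{reversal} replaces $PMS$ by $P\rev MS$, provided $\rev P\bot<S\infty$ and $M<\rev M$, or both inequalities are reversed.
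\item An \emph{exchange} replaces $\{PS,P'S'\}$ by $\{PS',P'S\}$, provided $\rev P\bot<\rev{P'}\bot$, $S\infty<S'\infty$, and $PS'$ is nonempty.
\end{itemize}
Suppose there are $p$ letters $a$ and $q$ letters $b$ in all. Give $b$ the weight $p$ and $a$ the weight $-q$, and call the total weight of a prefix its \emph{height}. The Christoffel word on these letters is the unique arrangement with all heights in $[0,p+q)$. In it, a proper prefix is followed by $b$ exactly when its height is less than $q$. The split is at the first nonempty proper prefix of least height. For $(a,b)=(m,m+1)$, this agrees with the introduction.

\begin{lemma}[Ramharter's lemma for pairs]\label{lem:pairs}
Every sequence of moves terminates. A string admitting no move is a Christoffel word. A pair admitting no move is the split $\{U,V\}$ of a Christoffel word $UV$, and $U\infty\geq V\infty$.
\end{lemma}
\begin{proof}
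Set $(\bot,a,b)=(2,3,4)$. By (K4), each move increases $K(\bot,W)$ for a string $W$, and $K(\rev U,\bot,V)$ for a pair. (An exchange reverses the factor $\rev P\bot P'$.) This proves termination.

As in \cite[Section 3]{DEZ}, we use the substitutions $\psi\colon a\mapsto a,\ b\mapsto ba$ and $\psi'\colon a\mapsto ba,\ b\mapsto b$. Applied to a Christoffel word, each retains the old heights and creates new ones only in $[p+q,p+2q)$ or $[p+q,2p+q)$, respectively. So both preserve Christoffel words and their splits.

We claim that both preserve the order of right views, and that if a string or pair admits a move, so does its image. Let $\chi\colon a\mapsto a,\ b\mapsto ab$, so that $\rev{\psi(Z)}=\chi(\rev Z)$ and $a\psi(Z)=\chi(Z)a$. The map
\[
\Psi\colon\quad Z\bot\mapsto\chi(Z)\bot,\qquad Z\infty\mapsto\chi(Z)a\infty=a\psi(Z)\infty
\]
is strictly increasing on the set of all views. Indeed, after a common prefix, the symbols $\bot,a,b,\infty$ give continuations beginning with $\bot$, with $a\bot$ or $aa$, with $ab$, and with $a\infty$, respectively. This handles right views and exchanges. For a reversal, write $\psi(M)=M^*a$. Then $\psi(\rev M)=\rev{M^*}a$, so $M^*$ compares with its reversal as $M$ does. The views on the two sides of $M^*$ in $\psi(PMS)$ are $\Psi(\rev P\bot)$ and $\Psi(S\infty)$. This proves the claim for $\psi$. Reversing all strings while exchanging $a\leftrightarrow b$ and $\bot\leftrightarrow\infty$ swaps left and right views, takes moves to moves, and takes $\psi$ to $\psi'$. The claim for $\psi'$ follows from this symmetry.

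Now suppose that no move applies, and induct on the total length. If only one letter $x$ occurs, there is nothing to prove for a string. A pair $\{x^i,x^j\}$ with $i\geq j\geq2$ admits the exchange at the cuts $x^{j-1}|x$ and $x^i|\emptyset$. So the pair is the split $U=x$, $V=x^{i}$.

Suppose both letters occur. Call a cut \emph{low} if its left view begins with $\bot$ or $a$ and its right view with $a$. Call it \emph{high} if its left view begins with $b$ and its right view with $b$ or $\infty$. If there is no high cut, then every $b$ is followed by $a$. We then have the image under $\psi$ of a shorter string or pair admitting no move, and are done by induction. If there is no low cut, use $\psi'$.

A low and a high cut in the same string allow the reversal of the factor between them. In different strings they allow an exchange, unless the low cut is initial and the high cut is final. So in the remaining case, one string begins with $a$ but not with $aa$. It cannot begin with $ab$, since that prefix could be reversed. Hence it is $a$. By symmetry the other string is $b$, and we have the split of $ba$.
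\end{proof}

\begin{proposition}\label{prop:alpha}
The maximum of $K$ on words of length $k\geq1$ and excess $c\geq0$ is $\alpha(k,c)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:two}, a maximizing word has entries in $\{a,b\}=\{m,m+1\}$, where $m$ is its least entry. By (K4) we may assume that it begins with $a$. Write it as $W^-$, where $W$ begins with $b$. By Lemma \ref{lem:pairs}, it suffices to show that a reversal of $W=PMS$ keeps the first letter $b$ and does not decrease $K(W^-)$.

If $P$ is empty, then $M=bM_0b$ with $M_0<\rev{M_0}$, and (K4) applies to $M_0$. If $P=bP_0$, the left view $\rev{P_0}b\bot$ has to be replaced by $\rev{P_0}a\infty$ in (K4). No right view lies strictly between these two, so $K(W^-)$ does not decrease.
\end{proof}

\section{Bounds on continuants of configurations}\label{sec:conf}
\begin{theorem}\label{thm:conf}
Let $k,c\geq2$. In both types $C$ and $D$, the maximum of $K$ over all configurations is the right side of \eqref{eq:main}.
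\end{theorem}

Each $\beta_f$ is the continuant of a configuration. So fix a maximizing configuration, with $f$ free entries. We show in three lemmas that $f\leq f_0$, that its continuant is $\beta_f$, and that $f\geq f_0-3$. Let $m$ be its least free entry. By Lemma \ref{lem:two}, all free entries are $m$ or $m+1$. Note that, up to reversal, $T_{d+1}$ is obtained from $T_d$ by adding a $3$ at one end.

\begin{lemma}\label{lem:upper}
If $f\geq3$, then $c\geq3f$. In particular, $f\leq f_0$.
\end{lemma}
\begin{proof}
First take type $D$ with $f=k$. If an interior entry is $4$, raise it to $5$. If an interior entry is $5$, raise some other entry. Either way we get a better configuration with trunk word $(5)$. If all interior entries are $\leq3$, then so are the end entries, by (K4). Then $(3,T_{k-2},c+1)$ is better. So all interior entries are $\geq6$ and the ends are $\geq5$, which gives $c\geq4k-4$. Hence $c\geq3k$ unless the word is $(5,6,5)$, and $K(5,6,5)=140<168=K(6,T_1,6)$.

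In the other cases the configuration is $(\rev U,T,V)$ with branches of total excess $c$, where $T$ is empty in type $C$ with $f=k$. Suppose $c<3f$, so that $m\leq4$. By symmetry, assume that $V$ has length at least $2$.

If $m=4$, we may also assume that $V$ ends in $4$. Indeed, by (K4), a branch containing a $4$ ends in $4$. So the only obstacle is $U=(4)$, $V=(5^{f-1})$. In that case the factor $(T,5)$ is a palindrome or begins with $3$. Reversing it does not decrease $K$, and produces the branch $(5,4)$.

Delete the last entry $x$ of $V$, lengthen $T$ by a $3$, and raise $x-2$ distinct free entries by $1$, choosing the smallest. The result is a configuration. We use (K1)--(K3) to see that it is better.
\begin{itemize}
\item $m=2$. The deletion divides $K$ by less than $x\in\{2,3\}$. The insertion multiplies it by more than $2$. If $x=3$, raising a $2$ multiplies it by at least $3/2$.
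\item $m=3$. The deletion divides by less than $x\in\{3,4\}$. The other steps multiply by at least $\phi^2(5/4)^{x-2}>x$.
\item $m=4$. The deletion divides by at most $4-1/5=3.8$. Each raised entry has $h\leq5-1/6$, so the other steps multiply by at least $\phi^2(35/29)^2>3.81$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:arrange}
The maximizing configuration has continuant $\beta_f$.
\end{lemma}
\begin{proof}
For $f=k$ this is Proposition \ref{prop:alpha}. Let $f<k$. It suffices to show that the branches can be taken to be the split $\{U,V\}$ of $\Ch(f,c)$. Indeed, $U\infty\geq V\infty$ and $T_{k-f}\leq\rev{T_{k-f}}$, so (K4) then shows that the orientation of the trunk word in $\beta_f$ is the better one. For $f=2$, Lemma \ref{lem:two} is enough.

Let $f\geq3$. Then $m\geq5$ by Lemma \ref{lem:upper}. Put $(a,b)=(m,m+1)$. Each move on the pair of branches reverses a factor of the configuration and gives another configuration. For an exchange, this factor is $M=\rev PTP'$. If both ends of $T$ are smaller than $m$, then $T$ acts as $\bot$ in every comparison. So each move would increase $K$, and Lemma \ref{lem:pairs} finishes the proof. This leaves type $D$ with $m=5$ and $k-f\leq2$.

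\emph{The case $k-f=2$.} Read from either side, $T$ is $(3,5)$ or $(5,3)$, and both are smaller than every right view. So reversals increase $K$. For an exchange, we compare $M=\rev PTP'$ with $\rev M=\rev{P'}\,\rev TP$, knowing that $\rev P\bot<\rev{P'}\bot$. We get $M<\rev M$ unless $T=(5,3)$ and $\rev{P'}=(\rev P,5)$, and then $M$ is a palindrome. So no move decreases $K$, and we may apply moves until we reach the split.

\emph{The case $k-f=1$.} Here $T=(5)$. Let the branches contain $p\geq1$ fives and $q$ sixes.

If $p=1$, the word is $(6^i,T,6^j,5,6^l)$ with $i\geq1$, up to reversal. By (K4) applied to $(5,6^l)$, we have $l=0$. By (K4) applied to $(6^{i-1},T)$, we have $i=1$. So the branches are $(6)$ and $(6^{f-2},5)$, which is the split.

If $2\leq p\leq4$, we check that $(\rev U,5,V)$, formed from the split, is $\Ch^-(k,c+4)$ up to reversal. By Proposition \ref{prop:alpha}, no word of the same length and excess is better. In $\Ch(f,c)$, the $j$th five is preceded by $\lceil jq/p\rceil$ sixes in all. The split comes after the first five with $j<p$ that minimizes $\lceil jq/p\rceil-jq/p$. In $\Ch(k,c+4)$, the $j$th five is preceded by $\lceil j(q+1)/p\rceil$ sixes. Write $q=gp+r$ with $0\leq r<p$, and record the number of sixes immediately before each five, minus $g$. Omitting the initial five of $\Ch^-$, we find:
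\[
\begin{array}{c|ccccccccc}
(p,r)&(2,0)&(2,1)&(3,0)&(3,1)&(3,2)&(4,0)&(4,1)&(4,2)&(4,3)\\\hline
U|V&0|0&1|0&0|00&10|0&1|10&0|000&100|0&10|10&1|110\\
\Ch^-&00&01&000&010&011&0000&0010&0110&0111
\end{array}
\]
In each column, reversing the part before the bar gives the last line or its reversal, as required.

Finally, $p\geq5$ is impossible. By (K4), some branch of length at least $2$ ends in $5$. Raise three free fives that are not at the ends of the word. Each has $h\leq5-2/6$, and so gives a factor of at least $17/14$. Delete the final $5$ of that branch, which divides $K$ by at most $29/6$. Insert a $3$ next to $T$, which by \eqref{eq:views} multiplies $K$ by at least $I(\lambda^{-1},\lambda^{-1})>2.7$. The result is a better configuration, since $2.7\cdot(17/14)^3>4.834>29/6$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $k-f\geq4$, then $c\leq3f+4$. In particular, $f\geq f_0-3$ in all cases.
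\end{lemma}
\begin{proof}
Suppose $k-f\geq4$ and $c\geq3f+5$. By Lemma \ref{lem:arrange}, we may take the configuration $(\rev U,T_{k-f},V)$ defining $\beta_f$. Its free entries are $\geq5$. Both $U$ and $V$ begin with an entry $\geq6$. This is clear if $m\geq6$. If $m=5$, there are $q\geq5$ sixes. The prefix before the second six has height less than $q$, so $U$ does too, and $U$ is followed by a six.

Lower a free entry by $1$ three times, keeping all free entries $\geq5$ and the first entries of $U$ and $V$ at least $6$. This is possible because $c-3\geq3f+2$. By \eqref{eq:views}, each lowered entry has $h\geq6-2\lambda^{-1}=1+\sqrt{21}$; a lowered first entry is $\geq7$ and even has $h>6$. Next append a $5$ to $V$, which multiplies $K$ by at least $5-\lambda^{-1}=\lambda$. So far $K$ has been multiplied by at least
\[
\lambda\Bigl(\frac{\sqrt{21}}{1+\sqrt{21}}\Bigr)^3>2.65.
\]
Now delete the first $3$ of $T_{k-f}$. It is followed by $(3,3)$ or $(3,5)$, so $\rho\geq5/14$. By (K3), the deletion divides $K$ by at most $I(0,5/14)=37/14<2.65$. We have found a better configuration, which is a contradiction.

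For the last assertion, either $f\geq k-3\geq f_0-3$, or $3f\geq c-4$ and so $f\geq f_0-1$.
\end{proof}

This proves Theorem \ref{thm:conf}.

\section{The bound on any row}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:AC}]
Type $A_n$ follows from Corollary \ref{cor:A} and Proposition \ref{prop:alpha}. Row $1$ of types $C_n$ and $D_n$ is in Proposition \ref{prop:shape}.

Let $2\leq k\leq N-2$. The upper bound in \eqref{eq:main} follows from Proposition \ref{prop:shape} and Theorem \ref{thm:conf}. For the lower bound, we check that the word defining each $\beta_f$ with $f\leq f_0$ satisfies (i) or (ii) of Proposition \ref{prop:shape}, up to reversal.
\begin{itemize}
\item If $f=2<k$, both branches are single entries $\geq3$.
\item If $3\leq f<k$, then $c\geq3f$, and all free entries are $\geq5$.
\item If $3\leq f=k$, all entries are $\geq5$, and in type $D$ one is $\geq6$. After a reversal this is not the first entry, and we let $V$ begin there.
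\item If $f=k=2$, the second entry is $2+\lfloor(c+\delta+1)/2\rfloor$. This is at least $3+\delta$ except in type $D_4$.
\end{itemize}
For row $2$ of $D_4$, the proof of Proposition \ref{prop:shape} leaves words of excess at most $3$, for which $K\leq11$, and the case $t=s=1$ of \eqref{eq:excess}. That case gives $(2,6)$ and $(3,5)$, so the maximum is $14$.

By Lemma \ref{lem:zigzag}, the largest label $|e_j|^2$ of a diameter in type $C_n$ is $F_{2n+1}$. By the same lemma, the largest $r_j$ in type $D_n$ with $s$ spokes is $F_{n+2-s}$. By (b), the maximum in the fork rows is $\max_s sF_{n+2-s}$. This is $2F_n$, because $F_{n+1}\leq2F_n$, and $2F_n\geq2(3/2)^{s-2}F_{n+2-s}\geq sF_{n+2-s}$ for $s\geq2$.

The maxima in rows $1,\dots,n-2$ of $D_n$ were attained with $s=1$. By (c), they are also the maxima for $B_{n-1}$. The last row of $B_{n-1}$ has maximum $\max\sqrt s\,F_{n+2-s}$, taken over squares $s\leq n$. This is $F_{n+1}$ by \eqref{eq:fib}.
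\end{proof}

\begin{corollary}\label{cor:top}
Let $k\geq3$ and $2\leq c=n-k\leq8$. With $i=\lceil c/2\rceil$ and $j=\lfloor c/2\rfloor$, we have
\[
u(D_n,k)=(F_{k+2}+iF_{k+1})(F_{k+1}+jF_k)-(i+1)j+1.
\]
Moreover, $u(D_n,1)<u(D_n,2)<\dots<u(D_n,n-2)=F_nF_{n+1}-1$ for all $n\geq4$. So the bounds of \cite[Theorem 1.1]{Sprung} hold, and each is attained in exactly one row.
\end{corollary}
\begin{proof}
Here $f_0=2$, so $u(D_n,k)=K(i+2,T_{k-2},j+2)$. In the triangulation giving this word, $r_v=F_k$, $r_w=F_{k+1}$, $e_x=e_v+(i+1)e_w$ and $e_{y'}=je_v+e_w$. Now apply \eqref{eq:label}.

Clearly $u(D_n,1)<u(D_n,2)$. For $2\leq k\leq n-3$, the maximizing word in \eqref{eq:main} has all entries $\geq3$ and a free entry $\geq4$. Lowering that entry multiplies $K$ by more than $2/3$. Appending a $2$ then multiplies it by more than $3/2$. The result is a configuration for row $k+1$. Finally, the maxima in the rows of radii are smaller than the one just found next to them.
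\end{proof}

\begin{corollary}\label{cor:growth}
Let $n\geq5$ and $2\leq k\leq n-2$. If $k\leq n/4$, then $u(A_n,k)\leq u(D_n,k)\leq5\,u(A_n,k)$. If $k\geq n/4$, then, with absolute implied constants,
\[
u(D_n,k)\asymp\lambda^{(n-k)/3}\phi^{2(4k-n)/3}\qquad\text{and}\qquad \frac{u(D_n,k)}{u(A_n,k)}\gg1.016^{\,4k-n}.
\]
\end{corollary}
\begin{proof}
If $k\leq n/4$, then $c\geq3k$ and $f_0=k$. The words in \eqref{eq:main} have excess at most $c+5$, so $\alpha(k,c+2)\leq u(D_n,k)\leq\alpha(k,c+5)$. A word of excess greater than $3k$ has an entry $\geq6$, and lowering it multiplies $K$ by more than $3/4$. Thus $\alpha(k,c+5)\leq(4/3)^5\alpha(k,c)<5\alpha(k,c)$.

If $k\geq n/4$, then $|c-3f|\leq11$ in \eqref{eq:main}. Each word there consists of boundedly many runs of $3$'s and $5$'s, and boundedly many other bounded entries, all $\geq3$. It has $c/3+O(1)$ fives. For such words $K(P,S)\asymp K(P)K(S)$ by \eqref{eq:views}, while $K(3^j)\asymp\phi^{2j}$ and $K(5^j)\asymp\lambda^j$. This gives the first estimate.

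The tridiagonal matrix with diagonal $(\lambda,5^{k-2},\lambda)$ has determinant $\lambda^k(1-\lambda^{-2})$ and inverse $(\lambda^{-|i-j|}/\sqrt{21})_{i,j}$. Since $\log\det$ is concave on positive definite matrices, it lies below its tangent plane at this matrix. Hence $\alpha(k,n-k)\ll\lambda^k\exp(-(4k-n)/\sqrt{21})$. The second estimate follows, because $\exp(1/\sqrt{21})(\phi^2/\lambda)^{1/3}>1.016$.
\end{proof}

\end{document}
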